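# Optimal partition trees from a single potential function

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang (2025) gave a deterministic version of Chan's optimal partition tree, at the price of polylogarithmic degree. We give a short proof of Wang's Hierarchical Partition Theorem in a stronger form. Our tree has constant degree, its crossing number is optimal at every scale with no additive term, and the points need not be in general position. The proof uses one greedy rule and one potential function. It cites only the ε-net theorem and the deterministic construction of ε-approximations. We also rederive Wang's bound for simplex range counting.

## 1. Introduction

Fix $d\ge2$ and a set $P$ of $n\ge2$ points in $\mathbb R^d$. Implicit constants may depend on $d$, logarithms are to base 2, and algorithms run on a real RAM.

A *cell* is a bounded, relatively open simplex of any dimension from $0$ to $d$. Its *size* $|\sigma|$ is the number of points of $P$ in it. A hyperplane *crosses* a cell if it meets the cell without containing it. Equivalently, an affine function defining the hyperplane takes both positive and negative values on the cell. A hyperplane that crosses $\sigma$ crosses every cell containing $\sigma$.

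### Previous results

Matoušek [8] showed that $P$ can be divided into about $r$ groups of about $n/r$ points, enclosed in possibly overlapping simplices, so that every hyperplane crosses $O(r^{1-1/d})$ of the simplices. Applying this recursively loses a constant factor per level. He later obtained linear-space simplex range searching in $O(n^{1-1/d})$ query time with a more complicated structure [9].

Chan [1] constructed a tree with constant degree, disjoint cells, and optimal crossing number at all but the top levels. His algorithm is randomized and takes $O(n\log n)$ expected time.

Wang [12, Theorem 1] obtained a deterministic variant. For a tree with $O(r)$ leaves, the degree is $O(\log^\rho r)$ for a large constant $\rho$. A hyperplane crosses $O(t^{1-1/d}+\log^{O(1)}n)$ cells of the level with $O(t)$ cells. The construction takes $O(n^{d^2}(r^{2-2/d}+\log^{O(1)}n))$ time.

Chan's and Wang's are the simplest proofs of such a theorem that we know. Simple constructions for general set systems, such as the recent one of Csikós and Mustafa [6], lose logarithmic factors and do not give disjoint simplices.

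### Results

**Theorem 1.** *Let $\Delta_0$ be a $d$-dimensional cell containing $P$. In $O(n^{d+2})$ deterministic time one can build a tree of cells with root $\Delta_0$ such that:*

*(a) Nodes of size at most 1 are leaves. Every other node is the disjoint union of its $O(1)$ children, each of at most half its size.*

*(b) For every real $u\ge1$, every hyperplane crosses $O((n/u)^{1-1/d})$ nodes of size greater than $u$.*

Cutting this tree at suitable sizes gives Wang's theorem.

**Corollary 2 (Hierarchical Partition Theorem).** *Let $1\le r\le n$ and $b\ge2$. Put $k=\lfloor\log_b r\rfloor$, $b'=\lceil r/b^k\rceil$ and $t_i=b'b^{i-1}$. In $O(n^{d+2})$ deterministic time one can construct $\Pi_0=\{\mathbb R^d\}$ and collections $\Pi_1,\dots,\Pi_{k+1}$ of disjoint cells, each collection covering $P$, such that for $1\le i\le k+1$:*

1. *$\Pi_i$ has $O(t_i)$ cells, and all collections together have $O(r)$ cells.*
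2. *Each cell of $\Pi_i$ contains at least one and at most $2n/t_i$ points of $P$.*
3. *Each cell of $\Pi_i$ lies in a single cell of $\Pi_{i-1}$.*
4. *Each cell of $\Pi_{i-1}$ contains $O(b)$ cells of $\Pi_i$, and $O(b')$ if $i=1$.*
5. *Every hyperplane crosses $O(t_i^{1-1/d})$ cells of $\Pi_i$.*

Wang's statement is the case $b=\log^\rho r$, with an extra $\log^{O(1)}n$ in item 5 and a larger time bound (note that $d+2\le d^2$). To our knowledge, both the deterministic constant-degree construction and the removal of the additive term are new. Chan's randomized construction remains faster.

Wang's applications use the hierarchical theorem only through its statement, so they carry over. For completeness, Section 5 proves the main one [12, Theorem 2].

**Corollary 3.** *For every fixed $\varepsilon>0$, simplex range counting can be solved deterministically with $O(n)$ space, $O(n^{1+\varepsilon})$ preprocessing time and $O(n^{1-1/d}/\log^{\Omega(1)}n)$ query time, without bit packing.*

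### What makes the proof simpler

Chan and Wang build the tree level by level. Within a level, a hyperplane gains weight whenever it crosses a new cell, and it never loses weight. Part of the cost of subdividing a cell is proportional to the weight crossing that cell. Chan controls the sum of these costs by processing the cells in random order. In Wang's deterministic order the sum is harmonic, which forces the large degree.

Our weights depend only on the *current leaves* of the tree. When a leaf is subdivided, the hyperplanes crossing it are charged for its children and *refunded for the leaf itself*. The refund pays the troublesome cost immediately.

One potential therefore serves for the whole construction. We need no random order, no recurrence between levels, and no cutting lemma. The vertices of the arrangement, whose weights Wang's algorithm maintains, appear only in our analysis.

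Several ingredients are borrowed. Reweighting comes from Chazelle and Welzl [4], and test sets from Matoušek [8] and Chan [1]. Nets with few vertices, and estimating vertex counts from an approximation, are ideas of Chazelle [2]. Averaging vertex counts over disjoint cells is Chan's idea [1]. We prove the versions we need.

## 2. Tools

If $\mu$ is a weight function on a finite set of hyperplanes, $\mu(\sigma)$ denotes the weight of those crossing the cell $\sigma$. For weights on points, it denotes the weight of those in $\sigma$.

**Fact A (ε-nets [7]; see [11, Chapter 10]).** *There is a constant $c\ge1$ with the following property. Draw $s\ge2$ hyperplanes independently from a finitely supported distribution $\nu$. With probability at least $1/2$, every cell $\sigma$ crossed by none of them has $\nu(\sigma)\le c(\log s)/s$.*

**Fact B (ε-approximations [10, 3]).** *Let $\mu$ be a distribution on $m$ hyperplanes or on $m$ points, and let $0<\delta\le1/2$. In deterministic time $m\,\delta^{-O(1)}$ one can find a distribution $\nu$, supported on $\delta^{-O(1)}$ of them, such that $|\mu(\sigma)-\nu(\sigma)|\le\delta$ for every cell $\sigma$. If $\mu$ is uniform, then $\nu$ is uniform on its support.*

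The cited theorems apply because our ranges are Boolean combinations of $O(1)$ linear inequalities. They therefore have bounded VC-dimension, and their traces on a finite set can be listed in polynomial time. The weighted case of Fact B reduces to the uniform case by taking $\lfloor 4m\mu(h)/\delta\rfloor$ copies of each element $h$.

### Test hyperplanes

A hyperplane is *spanned* by a set $N$ if it contains $d$ affinely independent points of $N$.

**Lemma 4.** *Let $N$ be a finite set that affinely spans $\mathbb R^d$. For every hyperplane $h$ there are at most $d+1$ hyperplanes spanned by $N$ such that every cell that meets $N$ and is crossed by $h$ is crossed by one of them.*

*Proof.* Write $h=\{f=0\}$. Consider the affine functions $g$ such that, for all $p\in N$, we have $g(p)\ge0$ if $f(p)\ge0$, and $g(p)\le0$ if $f(p)<0$. They form a polyhedral cone in $\mathbb R^{d+1}$ containing $f$. The cone is pointed because $N$ spans.

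By Carathéodory's theorem, $f$ is a sum of at most $d+1$ nonzero functions $g_j$ on extreme rays. Each $g_j$ makes $d$ independent constraints tight, so $\{g_j=0\}$ is a hyperplane spanned by $N$.

Suppose $h$ crosses $\sigma$ and $p\in N\cap\sigma$. If $f(p)\ge0$, choose $q\in\sigma$ with $f(q)<0$. Then $g_j(q)<0\le g_j(p)$ for some $j$. So $\{g_j=0\}$ meets the segment $pq\subseteq\sigma$ but misses $q$, and hence crosses $\sigma$. The case $f(p)<0$ is symmetric. ∎

### Splitting a cell

Fix a linear function that is injective on $P$. Let $\Delta$ be a cell of size at least 2, and let $g$ be the level hyperplane of this function through a median point of $P\cap\Delta$. Let $R$ be a possibly empty tuple of hyperplanes crossing $\Delta$.

Together, $R$ and $g$ cut the closure of $\Delta$ into a complex of convex polytopes. Take its barycentric subdivision, which has one simplex for each chain of faces. The *$R$-split* of $\Delta$ consists of the relatively open simplices of this subdivision that lie in $\Delta$.

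These cells partition $\Delta$, and none is crossed by $g$ or by a member of $R$. Since $g$ contains only one point of $P$, each has size at most $|\Delta|/2$.

We say that $d$ hyperplanes *form a vertex in $\Delta$* if their intersection is a single point and this point lies in $\Delta$. Call $R$ *sparse* if $\dim\Delta<d$, or if no $d$ members of $R$ form a vertex in $\Delta$.

**Lemma 5.** *There is a constant $c'\ge1$ such that, for $s\ge1$, if $R$ is sparse and has at most $s$ members, then the $R$-split has at most $c's^{d-1}$ cells.*

*Proof.* Work in the affine hull of $\Delta$, of dimension $e$. Let $G$ consist of $g$ and the $e+1$ facet hyperplanes of $\Delta$. It suffices to count the maximal chains of closed faces $F_0\subset\dots\subset F_e$, where $\dim F_j=j$.

For $1\le j\le e$, choose $h_j\in R\cup G$ containing $F_{j-1}$ but not $F_j$, taking it from $G$ whenever possible. Then $h_{j+1}\cap\dots\cap h_e$ is the affine hull of $F_j$. So the hyperplanes $h_j$, together with the side of each $h_j$ on which $F_j$ lies, determine $F_0,F_1,\dots,F_e$ in turn.

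At most $d-1$ of the $h_j$ are outside $G$. This is clear if $e<d$. If $e=d$ and the point $F_0$ lies in $\Delta$, it follows from sparseness. Otherwise some facet hyperplane contains $F_0$ but not $F_d$, so it was available for some $j$. Hence there are $O(s^{d-1})$ maximal chains. ∎

## 3. Proof of Theorem 1

Put
$$\alpha=1-\frac1{d-1/2},\qquad \gamma=1-\frac1d-\alpha,\qquad v(\sigma)=\left(\frac{|\sigma|}{n}\right)^{\alpha}.$$
Then $0<\alpha<1$, $\gamma>0$, and $(d-1)(1-\alpha)<1$. By the last inequality we can fix an integer $s\ge2$ so large that
$$K=c's^{d-1}\quad\text{and}\quad\eta=\frac{c\log s}{s}\qquad\text{satisfy}\qquad 4\eta K^{1-\alpha}\le1 .$$
Let $\delta=1/(2(d+1)s^d)$, and note that $\delta\le\eta$. These constants depend only on $d$.

### 3.1 A cell has a free split or many vertices

Let $w$ be a positive weight function on a finite set $H$ of hyperplanes. Let $V_w(\Delta)$ be the sum of $w(h_1)\cdots w(h_d)$ over the ordered $d$-tuples that form a vertex in $\Delta$. Call a split of $\Delta$ *free* if its cells $\sigma$ satisfy
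$$\sum_\sigma v(\sigma)w(\sigma)\le\tfrac12\,v(\Delta)w(\Delta).$$

**Lemma 6.** *Let $|\Delta|\ge2$. In $O(|H|+n)$ time one can either find a free split of $\Delta$ into at most $K$ cells, or conclude that $V_w(\Delta)\ge\delta\,w(\Delta)^d$.*

*Proof.* If $w(\Delta)=0$, the $\emptyset$-split is free. Otherwise, let $\mu$ be the distribution proportional to $w$ on the hyperplanes crossing $\Delta$, and compute its $\delta$-approximation $\nu$ by Fact B. The support of $\nu$ has constant size. Search all $s$-tuples $R$ from this support for a sparse one such that every cell $\sigma$ of the $R$-split has $\nu(\sigma)\le\eta$.

Suppose the search succeeds. The split has at most $K$ cells by Lemma 5. Each has $w(\sigma)=\mu(\sigma)w(\Delta)\le2\eta\,w(\Delta)$. Their sizes sum to $|\Delta|$, so concavity gives $\sum_\sigma v(\sigma)\le K^{1-\alpha}v(\Delta)$. The split is free because $2\eta K^{1-\alpha}\le1/2$.

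Suppose the search fails. By Fact A, a random $s$-tuple from $\nu$ is then non-sparse with probability at least $1/2$. So $\dim\Delta=d$, and a union bound gives
$$V_\nu(\Delta)\ge\frac1{2s^d}=(d+1)\delta .$$

Here $V_\nu(\Delta)$ is the probability that $d$ independent hyperplanes drawn from $\nu$ form a vertex in $\Delta$. Change their distributions from $\nu$ to $\mu$ one at a time. With the other $d-1$ hyperplanes fixed, the event is impossible unless they intersect in a line $\ell$ that meets $\Delta$. In that case the event says exactly that the remaining hyperplane crosses the cell $\ell\cap\Delta$.

So each of the $d$ changes alters the probability by at most $\delta$. Hence $V_\mu(\Delta)\ge\delta$, which gives $V_w(\Delta)\ge\delta\,w(\Delta)^d$. ∎

### 3.2 The algorithm

In the rest of this section, $t$ ranges over the powers of two with $1\le t<n$.

**Test sets.** For each $t$, choose a subset of $P$ with $(2t)^{O(1)}$ points that meets every cell of size at least $n/t$. For $t\le n^\beta$, take the support of a $1/(2t)$-approximation of the uniform distribution on $P$. For $t>n^\beta$, take $P$ itself. With a small enough constant $\beta>0$, this takes $O(n^2)$ time in total.

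Add the vertices of $\Delta_0$ to this subset to obtain $N_t$. Let $H_t$ be the set of hyperplanes spanned by $N_t$, and let $H=\bigcup_tH_t$. Then $|H|=O(n^d)$. Define
$$\pi(h)=\sum_{t:\,h\in H_t}\frac1{t\,|H_t|}.$$
We have
$$\sum_{h\in H}\pi(h)\le2,\qquad\text{and}\qquad\log\frac1{\pi(h)}\le O(\log 2t)\ \text{ for }h\in H_t. \tag{1}$$

**Weights.** The tree starts as the single node $\Delta_0$ and grows by splitting leaves. At every moment, define
$$x(h)=\sum_{\substack{\text{current leaves }\sigma\\ \text{crossed by }h}}v(\sigma),\qquad w(h)=\pi(h)\,2^{x(h)/K},\qquad W=\sum_{h\in H}w(h).$$
Initially $W\le4$.

**The greedy rule.** A node has *class $t$* if $n/t\le|\sigma|<2n/t$. The nodes that have a class are exactly those of size at least 2. Run the following phases for $t=1,2,4,\dots$ in order.

> **Phase $t$.** While there are leaves of class $t$, apply Lemma 6 to each of them with the current weights. If a free split is found, perform one such split. Otherwise, perform the $\emptyset$-split on the class-$t$ leaf $\Delta$ with the least $w(\Delta)$.

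Every split creates at most $K$ children, each of at most half the parent's size. The children of a class-$t$ node therefore have size less than $n/t$. So when phase $t$ begins, all class-$t$ nodes of the final tree are present as leaves. They are disjoint, so there are at most $t$ of them. After the last phase, all leaves have size at most 1. This proves (a).

### 3.3 The crossing bound

**One split.** Splitting $\Delta$ changes only the weights of hyperplanes $h$ that cross $\Delta$. Such a weight is multiplied by $2^{y-z}$, where
$$y=\frac1K\sum_{\substack{\text{children }\sigma\\ \text{crossed by }h}}v(\sigma),\qquad z=\frac{v(\Delta)}K .$$
Both $y$ and $z$ lie in $[0,1]$, so convexity gives
$$2^{y-z}\le(1+y)(1-z/2)\le1+y-z/2.$$
Multiplying by $w(h)$ and summing, we get
$$W_{\rm new}-W\le\frac1K\Big(\sum_{\text{children }\sigma}v(\sigma)w(\sigma)-\tfrac12v(\Delta)w(\Delta)\Big). \tag{2}$$
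Thus a free split does not increase $W$, and any split increases it by at most $v(\Delta)w(\Delta)$.

**One phase.** Suppose $i$ leaves of class $t$ remain and no free split is found. These leaves are disjoint, so a $d$-tuple forms a vertex in at most one of them. Summing Lemma 6 over them gives
$$\delta\sum_\Delta w(\Delta)^d\le\sum_\Delta V_w(\Delta)\le W^d .$$
The chosen leaf therefore has $w(\Delta)\le W(\delta i)^{-1/d}$. It also has $v(\Delta)\le(2/t)^\alpha$. By (2), its split multiplies $W$ by at most $1+O(t^{-\alpha}i^{-1/d})$. Hence phase $t$ increases $\log W$ by at most
$$O\Big(t^{-\alpha}\sum_{i=1}^ti^{-1/d}\Big)=O(t^{\gamma}).$$

**All phases.** Since $\gamma>0$, these increments form a geometric series. So $\log W\le O(t^\gamma)$ when phase $t$ begins. At that moment, by (1), every $h\in H_t$ satisfies
$$x(h)\le K\log\frac{W}{\pi(h)}=O(t^\gamma+\log 2t)=O(t^\gamma).$$

At the same moment, every class-$t$ node is a leaf and has $v(\sigma)\ge t^{-\alpha}$. So each $h\in H_t$ crosses $O(t^{\gamma+\alpha})=O(t^{1-1/d})$ nodes of class $t$. All these nodes meet $N_t$, so Lemma 4 extends the bound to every hyperplane.

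A node of size greater than $u\ge1$ has some class $t<2n/u$. Summing $O(t^{1-1/d})$ over these classes proves (b).

### 3.4 Running time

Each split creates at least two children of positive size, so there are fewer than $n$ splits. Each is preceded by at most $n$ calls to Lemma 6, costing $O(n^d)$ each. The total is $O(n^{d+2})$.

The real powers need not be evaluated exactly. The algorithm uses the weights only to form $\mu$ and to select a lightest leaf. Suppose they are known to relative error $\delta/8$. Calling Fact B with $\delta/2$ then still gives a $\delta$-approximation of the true $\mu$. The selected leaf is within a factor 2 of the lightest, which changes only a constant in Section 3.3.

It therefore suffices to keep $v(\sigma)$ and $x(h)$ to $O(\log n)$ bits and to compute $w(h)$ in floating point. The $O(n^{d+1})$ weight updates take polylogarithmic time each. This completes the proof of Theorem 1. ∎

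## 4. Proof of Corollary 2

For $u\ge1$, let $\Pi(u)$ be the set of topmost nodes of size at most $u$. It partitions $\Delta_0$, and $\Pi(u')$ refines $\Pi(u)$ whenever $1\le u'\le u$. We need two observations.

**(i)** *Each $\Delta\in\Pi(u)$ contains $O(u/u')$ cells of $\Pi(u')$.*

By (a), the nodes in the subtree of $\Delta$ with size in $(2^ju',2^{j+1}u']$ are pairwise disjoint. So there are at most $u/(2^ju')$ of them. Summing over $j\ge0$, the subtree has at most $2u/u'$ nodes of size greater than $u'$. Every cell of $\Pi(u')$ inside $\Delta$ is a child of one of these, or is $\Delta$ itself.

**(ii)** *Every hyperplane crosses $O(1+(n/u)^{1-1/d})$ cells of $\Pi(u)$.*

A crossed cell is the root or a child of a crossed node of size greater than $u$, so this follows from (b).

Now note that $r\le t_{k+1}<2r\le2n$. For $1\le i\le k+1$, let $\Pi_i$ consist of the cells of $\Pi(2n/t_i)$ that contain a point of $P$. Items 2 and 3 are immediate. Items 1 and 4 follow from (i), because $\Pi(2n)=\{\Delta_0\}$ and $\sum_it_i=O(r)$. Item 5 follows from (ii). ∎

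**Remark (closed cells).** Relatively open cells are literally disjoint and accommodate degenerate inputs. If no $d+1$ points of $P$ lie on a hyperplane, one can instead have closed $d$-simplices with disjoint interiors.

Take the closures of the $d$-dimensional cells of $\Pi(n/t_i)$, which cover $\Delta_0$. Assign each point, from the top down, to one closure containing it. A closure gains at most $d(d+1)$ boundary points, so item 2 holds as long as $n/t_i\ge d(d+1)$. On the remaining levels $t_i=\Theta(n)$. There, use the closures from $\Pi(1)$, each cut into $O(1)$ simplices with at most one assigned point. Finally, discard the simplices with no assigned point. The other items persist because (i) and (ii) also count cells of size zero.

## 5. Proof of Corollary 3

We follow Wang's plan [12]: a constant number of coarse levels at the top, and shared tables for tiny groups at the bottom. Assume $n$ is large, and let $u=\lfloor\log^\tau n\rfloor$ for a small constant $\tau>0$.

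**The tree.** Let $q=n^{1/(L+2)}$ for a large integer constant $L$. Starting from $P$, divide each subset $Q$ with more than $2^Lq^2$ points as follows.

Compute a $1/(2q)$-approximation $A\subseteq Q$. Since single points are cells, $|A|\ge q$. Apply Theorem 1 to $A$ and take the partition $\Pi(|A|/q)$. By (i) and (ii), it has $O(q)$ cells, of which any hyperplane crosses $O(q^{1-1/d})$. Each cell contains at most $2|Q|/q$ points of $Q$. Recurse on the points of $Q$ in each cell.

The recursion ends within $L$ levels. Apply Theorem 1 directly to each terminal subset of more than $u$ points, and truncate its tree at $\Pi(u)$. The leaves now divide $P$ into *groups* of at most $u$ points.

Each node stores its cell and the number of points of its subset, for $O(n)$ space in total. The construction takes $O(nq^{C})$ time, with $C$ independent of $L$. This is $O(n^{1+\varepsilon})$ for large $L$.

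**Queries.** If none of the $d+1$ hyperplanes bounding the query simplex crosses a node's cell, then the cell lies wholly inside or wholly outside the simplex. We add its count or skip it accordingly. Otherwise we visit the node's children or, at a leaf, query its group.

In the coarse levels we visit $O(q^{(L-1)(1-1/d)+1})=O(n^{1-1/d}/\sqrt q)$ nodes. We enter $O(q^{L(1-1/d)})$ terminal trees, and by (b) we visit $O((q^2/u)^{1-1/d})$ nodes in each. In total we visit $O((n/u)^{1-1/d})$ nodes and groups.

**Groups.** Consider a group $p_1,\dots,p_m$ with $m\le u$. Regard affine functions $f$ as points of $\mathbb R^{d+1}$, scaled by a positive factor into a fixed open simplex $S$ around the origin. Each $p_j$ becomes the hyperplane $\{f:f(p_j)=0\}$.

Build a point-location tree for these hyperplanes in the manner of Clarkson [5]. At a node with a nonempty list of hyperplanes, find by brute force $O(1)$ of them such that each cell of the barycentric subdivision of their arrangement in $S$ is crossed by at most half of the list. They exist by Fact A in dimension $d+1$. Give each cell a child whose list consists of the members of the current list that cross it.

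This tree has depth $O(\log u)$ and size $u^{O(1)}$. The leaf reached by $f$ determines the signs of all the values $f(p_j)$. A table indexed by $(d+1)$-tuples of leaves therefore answers simplex counting queries on the group in $O(\log u)$ time.

The tree and the table need no coordinates. Besides its child pointers, a node stores only the indices of its $O(1)$ chosen hyperplanes, and a query recomputes the subdivision from the group's points in $O(1)$ time. So the whole structure is built in $u^{O(1)}$ time and is described by a string of $u^{O(1)}$ bits.

For small enough $\tau$ there are at most $\sqrt n$ distinct strings. Detect duplicates with a trie and store each distinct structure once, unpacked. Each group keeps only its points and a pointer to its structure. This takes $nu^{O(1)}$ time and $O(n)$ space.

The total query time is $O((n/u)^{1-1/d}\log u)=O(n^{1-1/d}/\log^{\Omega(1)}n)$. ∎
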